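# A short proof of Rempe's Böttcher theorem for entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rempe proved that two Eremenko–Lyubich functions that are quasiconformally equivalent near infinity are quasiconformally conjugate on the set of points whose orbits stay near infinity, with zero dilatation at the escaping points. We prove the full theorem with a single pullback construction. The main idea is to apply the λ-lemma to the finite pullbacks, which are conformal on open sets, and only then pass to the limit. This also gives the direct proof of the dilatation statement that was left open in Rempe's paper.

## 1. Introduction

Let $\mathcal B$ be the class of transcendental entire functions whose set $S(f)$ of singular values is bounded. Two functions $f,g\in\mathcal B$ are *quasiconformally equivalent near infinity* if there are quasiconformal maps $\varphi,\psi:\mathbb C\to\mathbb C$ such that

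$$\psi(f(z))=g(\varphi(z))\quad\text{whenever } |f(z)| \text{ or } |g(\varphi(z))| \text{ is large enough.}\tag{1}$$

Write $K(\varphi)$ for the maximal dilatation of $\varphi$, and $\mu_\varphi=\bar\partial\varphi/\partial\varphi$ for its complex dilatation. Put

$$J_R(f)=\{z:|f^n(z)|\ge R\text{ for all }n\ge1\},\qquad I(f)=\{z:f^n(z)\to\infty\}.$$

**Theorem.** *Let $f,g\in\mathcal B$ satisfy (1), and let $K>\max(K(\varphi),K(\psi))$. There are $R>0$ and a $K$-quasiconformal map $\theta:\mathbb C\to\mathbb C$ such that*

$$\theta\circ f=g\circ\theta\ \text{ on }J_R(f),\qquad \bar\partial\theta=0\ \text{ almost everywhere on }J_R(f).$$

This contains the main theorem of Rempe [R1, Theorem 1.1]. That theorem asserts zero dilatation on $J_R(f)\cap I(f)$ and does not specify $K$.

### Previous proofs

The proof in [R1, §3] composes three conjugacies, which come from two different constructions.

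* The first construction treats two maps of *disjoint type* [R1, Theorem 3.1]. It uses quasiconformal interpolation, Royden's glueing lemma, and the fact that the Julia set is nowhere dense.
* The second treats the family $f(e^\kappa z)$, $\kappa\in\mathbb C$ [R1, 3.2–3.4], and connects each of $f$ and $g$ to a map of disjoint type. It uses a contraction argument and the λ-lemma. The dilatation vanishes on the escaping set because $\kappa$ ranges over the whole plane.

At the end of that section, Rempe sketches a one-step construction. It is based on contraction in the hyperbolic metric and on Hölder and spiralling estimates for quasiconformal maps. It gives the conjugacy but not the dilatation statement, and he notes that a direct proof of that statement would make the disjoint-type case unnecessary. The recent survey of Bergweiler and Rempe [BeR, §8] still obtains the dilatation statement through disjoint-type functions and affine equivalence. I know of no earlier proof that avoids this reduction.

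### What is new

The contribution of this note is the proof. We keep the recursion and the hyperbolic contraction from Rempe's sketch, and add two observations.

1. **Extend before taking the limit.** The finite pullback "$g^{-n}\circ f^n$" is conformal on an open neighbourhood of $J_R(f)$. It also belongs to a holomorphic motion of that whole neighbourhood, over a disc independent of $n$. Hence it has a $K$-quasiconformal extension $\theta_n$ with $\bar\partial\theta_n=0$ on $J_R(f)$, and this linear condition passes to the limit.
2. **Use the Schwarz lemma in the parameter.** It bounds the first step of the recursion, so the Hölder and spiralling estimates are not needed.

There is thus no disjoint-type case, no interpolation or glueing lemma, no information about the Julia set, and no composition of conjugacies. No result of [R1] is used.

Approximants that are conformal near the Julia set already occur in Rempe's disjoint-type case, where they are built by glueing. In a related spirit, Jiang [J] used holomorphic motions to prove the classical Böttcher theorem.

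Section 3 is the complete proof. Section 4, which is not needed for the Theorem, recovers the supplementary properties of $\theta$ given in [R1] and the absence of invariant line fields on $I(f)$.

## 2. Classical tools

Write $D_t=\{\lambda:|\lambda|<t\}$ and $H_x=\{z:\operatorname{Re}z>x\}$. Let $d$ be the distance of the hyperbolic metric $|dz|/\operatorname{Re}z$ on $H_0$. Each $H_x$ with $x>0$ is hyperbolically convex, and

$$|\log\operatorname{Re}z-\log\operatorname{Re}w|\le d(z,w).\tag{2}$$

Besides the Schwarz–Pick lemma and Koebe's quarter theorem, we use three general facts about quasiconformal maps.

**(A) Ahlfors–Bers [AB].** If $\|\mu\|_\infty<1$, there is a unique quasiconformal map $w^\mu$ of $\hat{\mathbb C}$ that fixes $0,1,\infty$ and has complex dilatation $\mu$. For $|\lambda|\,\|\mu\|_\infty<1$, the map $(\lambda,z)\mapsto w^{\lambda\mu}(z)$ is continuous, and it is holomorphic in $\lambda$.

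**(B) The λ-lemma** ([MSS], in the form of [BR, Theorem 1]). Let $E\subset\mathbb C$. Let $h^\lambda:E\to\mathbb C$, $\lambda\in D_s$, be injective maps such that $h^0=\mathrm{id}$ and $h^\lambda(z)$ is holomorphic in $\lambda$ for each $z$. Then $h^\lambda$ extends to a quasiconformal self-map of $\mathbb C$ with maximal dilatation at most $(s+|\lambda|)/(s-|\lambda|)$.

**(C) Compactness [LV, §II.5].** A sequence of $K$-quasiconformal self-maps of $\mathbb C$ that all agree at two given points has a subsequence converging locally uniformly to a $K$-quasiconformal self-map of $\mathbb C$.

The original proof also uses (B) and (C), and (A) underlies the proof of (B).

## 3. Proof of the Theorem

### Step 0. Logarithmic coordinates

We may assume that $\varphi(0)=\psi(0)=0$. Indeed, with $p=\varphi(0)$ and $L$ large, postcompose $\varphi$ with

$$z\mapsto z-p\max(0,\,1-|z-p|/L),$$

and treat $\psi$ likewise. This map is the identity outside a disc, and its bi-Lipschitz constant tends to $1$ as $L\to\infty$. So (1) and the inequality for $K$ persist.

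Choose $a>0$ so large that $S(f)\cup\{f(0)\}\subset\{|w|<e^a\}$ and that $\psi\circ f=g\circ\varphi$ on

$$U=\{z:|f(z)|>e^a\}.$$

Put $V=\exp^{-1}(U)$. The logarithmic change of variable [EL, §2] gives a $2\pi i$-periodic holomorphic map $F:V\to H_a$ with $\exp\circ F=f\circ\exp$. On each component $T$ of $V$, called a *tract*, $\exp$ is injective and $F:T\to H_a$ is a conformal isomorphism. Denote its inverse by $F_T^{-1}$. Since $f$ is bounded on bounded sets,

$$\operatorname{Re}F_T^{-1}(w)\to+\infty\quad\text{as }\operatorname{Re}w\to+\infty,\ \text{ uniformly in }T.\tag{3}$$

### Step 1. A holomorphic family of contractions

Put $s=(K+1)/(K-1)>1$. By the choice of $K$, we can fix $t>s$ with $t\|\mu_\varphi\|_\infty<1$ and $t\|\mu_\psi\|_\infty<1$. Choose logarithms of $\varphi(1)$ and $\psi(1)$, and for $|\lambda|\le t$ set

$$\varphi_\lambda=\varphi(1)^\lambda\,w^{\lambda\mu_\varphi},\qquad \psi_\lambda=\psi(1)^\lambda\,w^{\lambda\mu_\psi}.$$

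Then $\varphi_0=\psi_0=\mathrm{id}$, $\varphi_1=\varphi$ and $\psi_1=\psi$.

Let $\Phi_\lambda,\Psi_\lambda:\mathbb C\to\mathbb C$ be their lifts under $\exp$, continuous in $(\lambda,z)$, with $\Phi_0=\Psi_0=\mathrm{id}$. The lifts are quasiconformal, are holomorphic in $\lambda$, and commute with translation by $2\pi i$. Their complex dilatations are $\lambda\mu_{\Phi_1}$ and $\lambda\mu_{\Psi_1}$.

The map $(\lambda,z)\mapsto(\lambda,\varphi_\lambda(z))$ is a continuous bijection of the compact space $\overline{D_t}\times\hat{\mathbb C}$, hence a homeomorphism. The same holds for $\psi_\lambda$. Consequently

$$\operatorname{Re}\Phi_\lambda(z),\ \operatorname{Re}\Psi_\lambda^{-1}(z)\to+\infty\quad\text{as }\operatorname{Re}z\to+\infty,\ \text{ uniformly in }\lambda.\tag{4}$$

By (3) and (4) there is $b>a$ such that, for all tracts $T$ and all $\lambda\in D_t$, the map

$$B_T^\lambda=\Phi_\lambda\circ F_T^{-1}\circ\Psi_\lambda^{-1}$$

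is defined on $H_b$ and sends $H_b$ into $H_{16}$.

The maps $B_T^0$ are inverse branches of $F$. The maps $B_T^1$ are inverse branches of

$$G=\Psi_1\circ F\circ\Phi_1^{-1}:\Phi_1(V)\to\mathbb C .$$

This map satisfies $\exp\circ G=g\circ\exp$, so it is holomorphic.

**Lemma 1.** *The function $B_T^\lambda(w)$ is holomorphic in $(\lambda,w)\in D_t\times H_b$. Put $C=\log\frac{t+s}{t-s}$. For all tracts $T$, all $\lambda\in D_s$ and all $w,w'\in H_{2b}$,*

$$d\big(B_T^\lambda(w),B_T^0(w)\big)\le C,\tag{5}$$

$$d\big(B_T^\lambda(w),B_T^\lambda(w')\big)\le\tfrac12\,d(w,w').\tag{6}$$

*Proof.* We omit the index $T$. Holomorphy is standard for such families (compare [FvS, §3]), but we include the argument.

Since $\Psi_1\circ F=G\circ\Phi_1$, we have $\mu_{\Phi_1}=(\mu_{\Psi_1}\circ F)\,\overline{F'}/F'$ almost everywhere on $T$. Multiplying by $\lambda$ shows that $\Phi_\lambda$ and $\Psi_\lambda\circ F$ have the same complex dilatation on $T$. So $B^\lambda$ is conformal.

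The function $B^\lambda(w)$ is jointly continuous, and by Cauchy's formula so is $(B^\lambda)'(w)$. Fix $(\lambda_0,w)$, and put $u=\Psi_{\lambda_0}^{-1}(w)$ and $w_\lambda=\Psi_\lambda(u)$. Then $B^\lambda(w_\lambda)=\Phi_\lambda(F_T^{-1}(u))$, so as $\lambda\to\lambda_0$,

$$B^\lambda(w)=\Phi_\lambda(F_T^{-1}(u))-(w_\lambda-w)\big((B^{\lambda_0})'(w)+o(1)\big).$$

The right side is complex differentiable at $\lambda_0$, because $w_\lambda-w$ is holomorphic and vanishes there. Thus $B^\lambda(w)$ is continuous and holomorphic in each variable, hence holomorphic.

Inequality (5) is the Schwarz–Pick lemma for the map $D_t\to H_0$, $\lambda\mapsto B^\lambda(w)$.

For (6) we use the Eremenko–Lyubich estimate [EL, Lemma 1], proved as in [R2]. Since $\exp$ is injective on $T$, the function

$$\beta=\exp\circ B^\lambda=\varphi_\lambda\circ\exp\circ F_T^{-1}\circ\Psi_\lambda^{-1}$$

is univalent on $H_b$. It omits $0$, so Koebe's theorem gives $\frac14|\beta'(w)|(\operatorname{Re}w-b)\le|\beta(w)|$. For $w\in H_{2b}$ this yields $|(B^\lambda)'(w)|\le 8/\operatorname{Re}w$. As $\operatorname{Re}B^\lambda(w)>16$,

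$$\frac{|(B^\lambda)'(w)|}{\operatorname{Re}B^\lambda(w)}\le\frac1{2\operatorname{Re}w}.$$

Integrate along the geodesic from $w$ to $w'$, which stays in $H_{2b}$. ∎

### Step 2. Finite pullbacks on open sets

Fix any $Q\ge 2b\,e^{2C}$. By (2),

$$z\in H_Q,\quad d(z,w)\le2C\quad\Longrightarrow\quad w\in H_{2b}.\tag{7}$$

Define a decreasing sequence of $2\pi i$-periodic open sets by

$$X_0=H_Q,\qquad X_{n+1}=H_Q\cap F^{-1}(X_n).$$

For $\lambda\in D_s$, define $\Theta_n^\lambda$ on $X_n$ by

$$\Theta_0^\lambda(z)=z,\qquad \Theta_{n+1}^\lambda(z)=B_T^\lambda\big(\Theta_n^\lambda(F(z))\big)\quad\text{for }z\in X_{n+1}\cap T.\tag{8}$$

**Lemma 2.** *The maps $\Theta_n^\lambda:X_n\to H_{2b}$ are well defined, and*

$$d\big(\Theta_{n+1}^\lambda(z),\Theta_n^\lambda(z)\big)\le2^{-n}C\qquad(z\in X_{n+1}).\tag{9}$$

*Moreover, $\Theta_n^\lambda(z)$ is holomorphic in $(\lambda,z)$, $\Theta_n^0=\mathrm{id}$, and each $\Theta_n^\lambda$ is injective and commutes with translation by $2\pi i$.*

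*Proof.* Suppose that $\Theta_0^\lambda,\dots,\Theta_n^\lambda$ are defined with values in $H_{2b}$, and that (9) holds for all indices below $n$. Then (8) defines $\Theta_{n+1}^\lambda$.

If $n=0$, then (9) is (5) at $w=F(z)$. If $n\ge1$, then (9) follows from (6) and the preceding case of (9) at $F(z)$. Summing gives $d(\Theta_{n+1}^\lambda(z),z)\le2C$, so $\Theta_{n+1}^\lambda(z)\in H_{2b}$ by (7). This closes the induction.

The other properties also pass from $n$ to $n+1$ through (8). Holomorphy follows from Lemma 1, and $\Theta^0_{n+1}=\mathrm{id}$ follows from $B_T^0=F_T^{-1}$. Commutation follows from the periodicity of $F$ and the identity $B^\lambda_{T+2\pi i}=B^\lambda_T+2\pi i$.

For injectivity, note that for fixed $\lambda$ the maps $B_T^\lambda$ are injective and their images lie in the pairwise disjoint sets $\Phi_\lambda(T)$. So $\Theta_{n+1}^\lambda(z)$ determines both $T$ and $\Theta_n^\lambda(F(z))$. By induction it determines $F(z)$, and therefore $z=F_T^{-1}(F(z))$. ∎

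### Step 3. Extend, then take the limit

By Lemma 2, the formula $h_n^\lambda(e^z)=\exp\Theta_n^\lambda(z)$ defines an injective holomorphic map on the open set

$$Y_n=\exp X_n=\{z:|f^j(z)|>e^Q\text{ for }0\le j\le n\}.$$

Put $Y=\bigcap_nY_n$, so that $f(Y)\subset Y$. Choose $R$ larger than both $e^Q$ and $\max_{|z|\le e^Q}|f(z)|$. Then $J_R(f)\subset Y$.

For $n\ge1$ we have $Y_n\subset U$ and $h_n^\lambda(Y_n)\subset\varphi_\lambda(U)$. So $h_n^\lambda$ remains injective when we set $h_n^\lambda=\varphi_\lambda$ on $\mathbb C\setminus U$. Apply (B) on the set $Y_n\cup(\mathbb C\setminus U)$. Since $(s+1)/(s-1)=K$, the map $h_n^1$ extends to a $K$-quasiconformal map $\theta_n:\mathbb C\to\mathbb C$.

All the $\theta_n$ equal $\varphi$ on $\mathbb C\setminus U$, which is a neighbourhood of $0$. By (C), a subsequence $\theta_{n_k}$ converges locally uniformly to a $K$-quasiconformal map $\theta$.

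*Conjugacy.* By (8) and $\exp\circ G=g\circ\exp$, we have $g\circ\theta_{n+1}=\theta_n\circ f$ on $Y_{n+1}$. By (9), the whole sequence $\theta_n$ converges pointwise on $Y$, necessarily to $\theta$. Hence $g\circ\theta=\theta\circ f$ on $Y$.

*Dilatation.* For any disc $D$,

$$\int_D|\bar\partial\theta_{n_k}|^2\le K\int_D\operatorname{Jac}\theta_{n_k}=K\operatorname{area}\theta_{n_k}(D),$$

and the right side is bounded in $k$. Since $\bar\partial\theta_{n_k}\to\bar\partial\theta$ as distributions, the convergence also holds weakly in $L^2(D)$. But $\theta_n$ is holomorphic on the open set $Y_n\supset Y$, so

$$\int_{Y\cap D}|\bar\partial\theta|^2=\lim_{k\to\infty}\int_{Y\cap D}\bar\partial\theta_{n_k}\cdot\overline{\bar\partial\theta}=0 .$$

Thus $\bar\partial\theta=0$ almost everywhere on $Y\supset J_R(f)$. The Theorem is proved. ∎

## 4. Complements

We keep the notation of Section 3, including the normalisation $\varphi(0)=\psi(0)=0$. Items 4.1–4.3 correspond to the additional details in [R1, Corollary 3.5], and 4.4 is [R1, Theorem 1.2].

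**4.1. The proof is local.** The construction never uses the values of $f$ outside $U$. It needs only the properties of $F$ listed in Step 0, the holomorphy of $G$, and the fact that $U$ omits a neighbourhood of $0$. It therefore applies equally to functions defined only on a union of logarithmic tracts over infinity.

**4.2. Isotopy class.** *On each component $\Omega$ of $U$, the map $\theta$ is isotopic to $\varphi$ relative to $\partial\Omega$.*

*Proof.* By construction, $\theta=\varphi$ outside $U$. The domain $\Omega$ is a Jordan domain on the sphere [EL, §2]. The orientation-preserving homeomorphism $\varphi^{-1}\circ\theta$ fixes its boundary pointwise, and so maps $\Omega$ to itself. Alexander's trick gives the isotopy. ∎

**4.3. The image.** *There is $R'$ such that $\theta(J_R(f))\supset J_{R'}(g)$.*

*Proof.* Put $Q'=e^{2C}\log R>Q$. By (1), and since $g$ is bounded on bounded sets, we can choose $R'$ such that $|g(\zeta)|\ge R'$ implies $\zeta\in\varphi(U)$ and $|\zeta|>e^{Q'}$.

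Let $e^{w_0}\in J_{R'}(g)$. Then all $w_j=G^j(w_0)$ are defined and lie in $H_{Q'}$, and $w_j=B^1_{T_j}(w_{j+1})$ for suitable tracts $T_j$. Set

$$z_{j,0}=w_j,\qquad z_{j,n+1}=B^0_{T_j}(z_{j+1,n}).$$

The induction of Lemma 2, with the parameters $0$ and $1$ exchanged, gives $d(z_{j,n+1},z_{j,n})\le2^{-n}C$. So the limits $z_j=\lim_nz_{j,n}$ exist, and they satisfy $d(z_j,w_j)\le2C$ and $z_j=F_{T_j}^{-1}(z_{j+1})$.

By (2), $\operatorname{Re}z_j>\log R$ for all $j$, so $e^{z_0}\in J_R(f)$. Finally, (6) and (8) give

$$d(\Theta_n^1(z_0),w_0)\le2^{-n}d(z_n,w_n)\to0.$$

Hence $\theta(e^{z_0})=e^{w_0}$. ∎

**4.4. No invariant line fields.** *A function $f\in\mathcal B$ supports no invariant line field on $I(f)$.*

*Proof.* Let $\mu$ be an $f$-invariant Beltrami coefficient with $\|\mu\|_\infty<1$. We must show that $\mu=0$ almost everywhere on $I(f)$.

Apply Section 3 with $\varphi=\psi=w^\mu$ and $g=\varphi\circ f\circ\varphi^{-1}\in\mathcal B$, taking $\Psi_\lambda=\Phi_\lambda$. By (4), we may choose $Q$ so large that $\Phi_\lambda(H_Q)\subset H_{2b}$ for all $\lambda\in D_t$. The Schwarz–Pick lemma then gives $d(z,\Phi_1(z))\le C$ on $H_Q$.

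On each tract $T$ we have $\Phi_1=B_T^1\circ\Phi_1\circ F$. So (6) and (8) give, by induction,

$$d(\Theta_n^1(z),\Phi_1(z))\le2^{-n}C\qquad(z\in X_n).$$

Hence $\theta=\varphi$ on $Y$. Sobolev functions that agree on a measurable set have the same derivatives almost everywhere on it, so $\mu=0$ almost everywhere on $Y$. Since $I(f)\subset\bigcup_nf^{-n}(Y)$ and $\mu$ is invariant, $\mu=0$ almost everywhere on $I(f)$. ∎
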